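# Embedded primes of circuit ideals: an exact criterion, universality, and dependence on the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Sturmfels asked for the embedded components of the circuit ideal of a vector configuration, and for the faces of its cone that support them. Bogart, Jensen and Thomas gave a necessary condition on the face and a partial converse. We give a finite necessary and sufficient condition, with multiplicities, and a minimal primary decomposition with explicit exponents. We then show that every set of proper faces of every pointed rational cone occurs. The answer can depend on the characteristic of the field, and we determine exactly which sets of characteristics are possible for a given face. As a consequence, the full converse suggested by Bogart, Jensen and Thomas is false over every field.

## 1. Introduction

Let $A=(a_1,\dots,a_n)$ be a configuration of rank $d$ in $\mathbb Z^d$. Put $L=\ker_{\mathbb Z}A$ and assume $L\cap\mathbb N^n=\{0\}$, so that $C=\operatorname{cone}(A)$ is pointed. A *circuit* is a primitive nonzero vector of $L$ with minimal support. Let $c$ be the largest absolute value of an entry of a circuit ($c=1$ if $L=0$).

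For a field $k$, let $S=k[x_1,\dots,x_n]$, graded by $\deg x_i=a_i$. The *toric ideal* and the *circuit ideal* are
$$I=\langle x^{u^+}-x^{u^-}:u\in L\rangle,\qquad J=\langle x^{\gamma^+}-x^{\gamma^-}:\gamma\text{ a circuit}\rangle .$$
Put $R=S/J$. We identify a face $F$ of $C$ with $\{i:a_i\in F\}$, and write
$$x_F=\prod_{i\in F}x_i,\qquad P_F=I+\langle x_i:i\notin F\rangle .$$
A proper face $F$ is *embedded* if $P_F\in\operatorname{Ass}R$. Its *multiplicity* $\mu_k(F)$ is the length of $H^0_{P_F}(R_{P_F})$. This number is positive exactly when $F$ is embedded.

### Previous results

Eisenbud and Sturmfels [ES] proved that $\sqrt J=I$ and that every associated prime of $J$ is some $P_F$. They posed the problem of characterizing the embedded primary components, and in particular the embedded faces. Diaconis, Eisenbud and Sturmfels [DES] related these components to lattice walks.

The best results on this problem that I know are those of Bogart, Jensen and Thomas [BJT], cited with the numbering of the arXiv version. Call $\omega\in\mathbb R^n$ *generic* if $\operatorname{in}_\omega I$ and $\operatorname{in}_\omega J$ are monomial ideals. Their Theorem 4.4 says that, over an algebraically closed field, every embedded face $F$ satisfies the following condition.

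> $(*_F)$ For every generic $\omega$, the ideal $\operatorname{in}_\omega J$ has a standard pair $(x^u,\tau)$ that is not a standard pair of $\operatorname{in}_\omega I$, such that $\tau\subseteq F$, $|\tau|=\dim F$, and $\tau$ lies in no proper face of $F$.

Their Theorem 4.5 shows that such a pair forces some face *containing* $F$ to be embedded. After their Example 4.12 they suggest that $(*_F)$ may force $F$ itself to be embedded.

The equality $I=J$ was later studied for normal homogeneous configurations [MV] and for graphs [OH]. The general theory of binomial ideals [DMM, KM, KMO] describes decompositions through localized congruences, witnesses and socles. To my knowledge it gives neither bounds like those below nor a description of what can occur for circuit ideals.

### New results

For a face $F$ and $b\in\mathbb ZA$, define the *relaxed fibre*
$$V_F(b)=\{u\in\mathbb Z^n: Au=b,\ u_i\ge0\text{ for }i\notin F\}.$$
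Join two of its points when they differ by a circuit, and let $\Pi_F(b)$ be the finite set of connected components. For $F\subseteq G$, inclusion induces a map $\Pi_F(b)\to\Pi_G(b)$. Write $G\gtrdot F$ if $G\supset F$ and $\dim G=\dim F+1$. These maps give a $0/1$ matrix
$$\partial_{F,b}:k^{\Pi_F(b)}\longrightarrow\bigoplus_{G\gtrdot F}k^{\Pi_G(b)} .$$
Up to translation of the fibres, it depends only on the class of $b$ modulo $\mathbb ZA_F=\sum_{i\in F}\mathbb Za_i$.

**Theorem 1 (criterion and decomposition).** For a proper face $F$ put $D_F=(4n^3c^2)^{\operatorname{codim}F}$.

(a) We have $\displaystyle\mu_k(F)=\sum_{b\in\mathbb ZA/\mathbb ZA_F}\dim_k\ker\partial_{F,b}$.

(b) If $\ker\partial_{F,b}\ne0$, then every $u\in V_F(b)$ has $u_i\le D_F$ for all $i\notin F$. Hence $F$ is embedded if and only if $\partial_{F,Au}$ has a nonzero kernel for some $u\in\{0,\dots,D_F\}^n$ supported outside $F$.

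(c) A minimal primary decomposition of the circuit ideal is
$$J=I\cap\bigcap_{F\text{ embedded}}Q_F,\qquad Q_F=\big(J+\langle x_i^{D_F+1}:i\notin F\rangle\big):x_F^\infty .$$

Part (a) is a short local cohomology computation. The substance is the bound in (b) and (c), which is polynomial in $n$ and $c$ for fixed codimension.

In the next three statements, $C\subset\mathbb R^d$ is any pointed rational cone of dimension $d\ge2$.

**Theorem 2 (universality).** Let $\nu$ be any function from the proper faces of $C$ to $\mathbb N$. There is a configuration $A$ with cone $C$ such that $\mu_k(F)=\nu(F)$ for all proper faces $F$ and all fields $k$. In particular, every set of proper faces is the set of embedded faces of a circuit ideal.

The last assertion also holds for $d=1$, as $A=(1)$ and $A=(3,4,5)$ show.

**Theorem 3 (characteristics).** Fix a proper face $F$ of $C$. For a configuration $A$ with cone $C$, whether $F$ is embedded depends on $k$ only through its characteristic. Let $E(A,F)$ be the set of characteristics in which $F$ is embedded. As $A$ varies, the sets that occur are exactly the following.

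- If $\operatorname{codim}F\le2$: the empty set and the set of all characteristics.
- If $\operatorname{codim}F\ge3$: every finite set of primes, and the set of all characteristics.

This differs from the familiar dependence of lattice ideals on the characteristic [ES], because the lattices of $I$ and of all the $P_F$ are saturated.

**Corollary 4.** Let $k$ be any field and $F$ any face of $C$ of codimension at least $3$. There is a configuration with cone $C$ for which $(*_F)$ holds but $F$ is not embedded over $k$.

Theorems 2 and 3 rest on a realization theorem, Theorem 4.1, which prescribes the whole module $I/J$.

## 2. Preliminaries

We use the following standard facts. Throughout, $\|\cdot\|$ is the maximum norm.

1. The circuits generate $L$, and $\sqrt J=I$ [ES]. Applied to a face $F$, this shows that the circuits supported in $F$ generate $L_F=L\cap\mathbb Z^F$.
2. Every rational $w\in\ker A$ has a *conformal decomposition* $w=\sum\lambda_j\gamma_j$ with at most $n$ terms. Here the $\lambda_j$ are positive rationals, the $\gamma_j$ are circuits, and each nonzero entry of $\gamma_j$ has the sign of the corresponding entry of $w$ [St, Lemma 4.10].
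3. Associated primes of $\mathbb Z^d$-graded modules are graded and are annihilators of homogeneous elements. The graded primes containing $I$ are the $P_F$.
4. The quotient by an ideal generated by differences of monomials has a basis consisting of the classes of monomials under the moves given by the generators. These classes do not depend on $k$.

Put $R_F=R[x_F^{-1}]$. By fact 4, applied after inverting $x_F$, the space $(R_F)_b$ has basis $\Pi_F(b)$. The localization $R_F\to R_G$ is induced by the maps $\Pi_F(b)\to\Pi_G(b)$.

A supporting functional of $F$ bounds the coordinates outside $F$ on $V_F(b)$. Points that agree outside $F$ are connected, by fact 1. Hence $\Pi_F(b)$ is finite. Moreover $\Pi_C(b)$ is a single point, so $R_C=k[\mathbb ZA]$.

## 3. Proof of Theorem 1

### Part (a)

Let $\mathcal H_F\subseteq R_F$ be the submodule of elements killed by a power of $P_F$. We claim that
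$$(\mathcal H_F)_b=\ker\partial_{F,b}.\tag{1}$$
An element of $\mathcal H_F$ vanishes in $R_G$ for every $G\supsetneq F$, since $x_G\in P_F$.

Conversely, let $f\in(R_F)_b$ vanish in $R_G$ for every $G\gtrdot F$. A minimal prime of its annihilator is graded, so it is $P_ER_F$ for some face $E\supseteq F$. If $E\neq F$, then $E$ contains some $G\gtrdot F$. A power of $x_G$ kills $f$, although $x_G\notin P_E$. This is impossible, so $E=F$, and (1) follows.

Every nonzero homogeneous element of $R_F/P_FR_F=k[\mathbb ZA_F]$ is a unit. Hence $\mathcal H_F$ has a finite graded filtration whose factors are shifts of this ring. Each factor contributes $1$ to $\mu_k(F)$ and $1$ to $\sum_{b\in\mathbb ZA/\mathbb ZA_F}\dim(\mathcal H_F)_b$. This proves (a).

### Part (b)

Fix $F$ and $b$ with $V_F(b)\neq\emptyset$. Put
$$Y=\{z\in\mathbb Q^n:Az=b,\ z_i\ge0\text{ for }i\notin F\},\qquad m_i=\max_{z\in Y}z_i\quad(i\notin F).$$
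The next lemma moves a walk in a more relaxed fibre back into $V_F(b)$. The rounding of conformal decompositions used in it comes from the proximity theorem of [CGST].

**Lemma 3.1.** Let $G\supseteq F$ be a face and $s\ge1$ an integer. Suppose that $m_i\le s$ for all $i\notin G$, and that some $z\in Y$ has $z_i\ge4ncs$ for all $i\in G\setminus F$. Then $\Pi_F(b)\to\Pi_G(b)$ is injective.

*Proof.* Every point of $V_G(b)$ within distance $4ncs$ of $z$ lies in $V_F(b)$. Choose circuits $f_1,\dots,f_r$ forming a basis of $L_G\otimes\mathbb Q$, and let $L'$ be their integer span.

*Step 1: every $u\in V_G(b)$ has a translate $\bar u\in u+L'$ with $\|\bar u-z\|\le2ncs$.*

Decompose $u-z$ conformally, and let $w$ be the sum of the terms not supported in $G$. Then $w$ agrees with $u-z$ outside $G$. Put $\rho=\max_{i\notin G}|w_i|$, with $\rho=0$ if $G=C$. By conformality and integrality of circuits, every coefficient occurring in $w$ is at most $\rho$. Thus $\|w\|\le nc\rho$.

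Suppose $\rho>s$, and choose a rational $t\in(0,1]$ with $s<t\rho\le2s$. The point $z+tw$ is nonnegative outside $G$ by convexity. It is nonnegative on $G\setminus F$ because $\|tw\|\le2ncs$. So $z$ and $z+tw$ both lie in $Y$, and their coordinates outside $G$ lie in $[0,s]$. This contradicts $t\rho>s$.

Hence $\|w\|\le ncs$. Write $u-z-w=\sum q_jf_j$ and take $\bar u=u-\sum\lfloor q_j\rfloor f_j$.

*Step 2: if $p,q\in V_G(b)$ are within $3ncs$ of $z$ and $q-p\in L'$, then they are connected in $V_F(b)$.*

After changing signs of the $f_j$, write $q-p=\sum k_jf_j$ with $k_j\in\mathbb N$. As $t$ runs from $0$ to $1$, the points $p+\sum\lfloor tk_j\rfloor f_j$ form a circuit walk, where simultaneous jumps are made one at a time. This walk fixes the coordinates outside $G$ and stays within $nc$ of the segment $[p,q]$. It therefore lies in $V_F(b)$.

*Step 3.* Let $u,v\in V_F(b)$ be connected in $V_G(b)$. Take a conformal decomposition $z-u=\sum\lambda_j\gamma_j$, and add each $\gamma_j$ to $u$ exactly $\lfloor\lambda_j\rfloor$ times. Each coordinate stays between $u_i$ and $z_i$. So this is a walk in $V_F(b)$, and it ends within $nc$ of $z$. Doing the same for $v$, we may assume that $u$ and $v$ are within $nc$ of $z$.

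Let $u=u_0,\dots,u_l=v$ be a walk in $V_G(b)$. Choose translates $\bar u_j$ as in Step 1, with $\bar u_0=u$ and $\bar u_l=v$. The point $\bar u_j+(u_{j+1}-u_j)$ lies in $u_{j+1}+L'$ and is within $3ncs$ of $z$. It is adjacent to $\bar u_j$ in $V_F(b)$, and Step 2 connects it to $\bar u_{j+1}$. Hence $u$ and $v$ are connected in $V_F(b)$. ∎

Put $\kappa=4n^3c^2$ and $e=\operatorname{codim}F$, and suppose that some $m_i$ exceeds $\kappa^e=D_F$. We show that $\ker\partial_{F,b}=0$.

For each $i\notin F$ choose a point of $Y$ attaining $m_i$, and let $z$ be the average of these points. Then $z_i\ge m_i/n$ for all $i\notin F$.

Let $G_j$ be the smallest face containing $F$ and all $a_i$ with $m_i>\kappa^j$. Then $G_0\supseteq\dots\supseteq G_e\supsetneq F$. These $e+1$ faces have only $e$ possible dimensions, so $G_j=G_{j+1}$ for some $j<e$. Call this face $G$, and put
$$s=\kappa^j,\qquad T=\{i\notin F:m_i>\kappa s\}.$$
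For $i\notin G$ we have $m_i\le s$. We claim that
$$m_i\ge\frac{\kappa s}{nc}\qquad\text{for all } i\in G\setminus F.\tag{2}$$

This is clear for $i\in T$, so let $i\notin T$. The vector $\sum_{t\in T\cup F}a_t$ lies in the relative interior of $G$, so it stays in $C$ after a small positive multiple of $a_i$ is subtracted. This gives a rational kernel vector with positive $i$-th entry whose negative entries all lie in $T\cup F$. By conformal decomposition, some circuit $\gamma$ has the same two properties. Since $z_t\ge\kappa s/n$ for $t\in T$, the point $z+\frac{\kappa s}{nc}\gamma$ lies in $Y$. Its $i$-th coordinate proves (2).

Consequently $z_i\ge\kappa s/(n^2c)=4ncs$ on $G\setminus F$. By Lemma 3.1, the map $(R_F)_b\to(R_G)_b$ is injective. It kills $(\mathcal H_F)_b$ because $G\supsetneq F$. By (1), $\ker\partial_{F,b}=0$.

This proves the first assertion of (b). The second follows by reducing $b$ modulo $\mathbb ZA_F$.

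### Part (c)

The ideal $Q_F$ is the kernel of $S\to R_F/\langle x_i^{D_F+1}:i\notin F\rangle$. The only graded prime of the target is the image of $P_F$. Hence $Q_F$ is $P_F$-primary.

Let $J'\supseteq J$ be the stated intersection, and suppose $J'\ne J$. Then some $f\in J'/J$, homogeneous of degree $b$, has annihilator $P_F$ for a face $F$. In particular $f\ne0$ in $R_F$. Since $I$ maps to zero in $R_C$, the face $F$ is proper, and so it is embedded.

Now $0\ne f\in(\mathcal H_F)_b$. By (b), the ideal $\langle x_i^{D_F+1}:i\notin F\rangle R_F$ vanishes in degree $b$. Thus $f\notin Q_F/J$, a contradiction. The decomposition is minimal because it has one component for each associated prime. ∎

### Low codimension

**Corollary 3.2.** Over every field, the following hold.

1. A facet $F$ is embedded if and only if some $V_F(b)$ has at least two components.
2. Let $F$ have codimension two, and let $G,G'$ be the two facets containing it. Form the bipartite multigraph with vertex set $\Pi_G(b)\sqcup\Pi_{G'}(b)$ and edge set $\Pi_F(b)$. Then $F$ is embedded if and only if this multigraph contains a cycle for some $b$. Two parallel edges count as a cycle.

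*Proof.* In the first case $\partial_{F,b}$ is a row of ones. In the second it is the incidence matrix of the bipartite multigraph. Over any field, the columns of that matrix are independent exactly when the multigraph is a forest. ∎

## 4. The realization theorem

Let $C\subset\mathbb R^d$ be a pointed rational cone of dimension $d\ge2$, and put $B=C\cap\mathbb Z^d$. Write $\beta\le\beta'$ if $\beta'-\beta\in B$. Denote the monomials of $k[B]$ by $\chi^\beta$, and put $\mathfrak p_F=\langle\chi^\beta:\beta\notin F\rangle$.

A *filtered graph* is a finite connected loopless multigraph $\Gamma$ with a label $g(\sigma)\in B$ on each *cell* $\sigma$ (vertex or edge). We require $g(v)\le g(e)$ whenever $v$ is an end of $e$. Let $\Gamma_\beta$ be the subgraph of cells with $g(\sigma)\le\beta$, and put
$$M(\Gamma)=\bigoplus_{\beta\in B}\widetilde H_0(\Gamma_\beta;k),$$
where $\widetilde H_0(\emptyset)=0$. The inclusions of subgraphs make $M(\Gamma)$ a $k[B]$-module. It is a multiparameter persistence module in the sense of [CZ].

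**Theorem 4.1.** For every filtered graph $\Gamma$ there is a finite set $A\subset\mathbb Z^d$ with cone $C$ and the following property. Over every field $k$, there are a polynomial ring $S_0$ and surjections $S_0\to R$ and $S_0\to k[B]$ such that:

- $I/J\cong M(\Gamma)$ as $S_0$-modules;
- for every proper face $F$, the ideals $P_F/J$ and $\mathfrak p_F$ have the same preimage in $S_0$.

Consequently, for every proper face $F$,
$$\mu_k(F)=\operatorname{length}H^0_{\mathfrak p_F}\big(M(\Gamma)_{\mathfrak p_F}\big).\tag{3}$$

The idea is to encode each cell of $\Gamma$ by a path too long to fit in one side of a circuit. Paths of incident cells are joined by sequences of local moves. Simulation by binomial moves is in the spirit of [MM].

### 4.1. Encoding cells by paths

Put $N=2d+1$. We build a digraph whose nodes are a source $s$, a sink $t$, and the pairs $(\sigma,i)$ with $\sigma$ a cell and $1\le i\le N-1$. Write $(\sigma,0)=s$ and $(\sigma,N)=t$ for all $\sigma$. The node $(\sigma,i)$ has *level* $i$.

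For $1\le i\le N$, the arcs of *layer* $i$ are
$$(\sigma,i-1)\to(\tau,i),\qquad\text{where }\sigma=\tau\text{ or }\sigma\text{ is an end of the edge }\tau.$$
Arcs with the same tail and head are identified. The path through all the nodes $(\sigma,i)$ is the *track* of $\sigma$. Every directed path either follows one track or switches once, from the track of a vertex to the track of an incident edge.

Fix $\iota\in B$ in the interior of $C$. Give the arc $\alpha:(\sigma,N-1)\to t$ the weight $w(\alpha)=\iota+g(\sigma)$, and give every other arc the weight $\iota$.

Let $S_0$ be the polynomial ring with a variable $x_h$ for each element $h$ of the Hilbert basis of $B$, and a variable $y_\alpha$ for each arc $\alpha$. Grade it by $\Lambda=\mathbb Z^d\oplus\mathbb Z^{\text{nodes}}$, with
$$\operatorname{Deg}x_h=(h,0),\qquad\operatorname{Deg}y_\alpha=\big(w(\alpha),\ \varepsilon_{\text{head}(\alpha)}-\varepsilon_{\text{tail}(\alpha)}\big),$$
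where the $\varepsilon$ are unit vectors. For a monomial $m$ write $\operatorname{Deg}m=(\beta(m),\delta(m))$. For each $\beta\in B$, fix a monomial $x^{[\beta]}$ in the $x_h$ of degree $(\beta,0)$.

Counting arcs with multiplicity, call a monomial

- *thin* if it has at most one arc in each layer;
- *short* if it is thin and has at most two arcs;
- *full* if its arcs form a path from $s$ to $t$.

The number of arcs of $m$ in layer $i$ is the sum of the entries of $\delta(m)$ at levels $\ge i$. So $\delta(m)$ determines whether $m$ is thin.

If $m$ is thin, then $\delta(m)$ also determines the endpoints of the maximal paths formed by its arcs. Indeed, arcs in layers $i$ and $i+1$ meet exactly when $\delta(m)$ vanishes on level $i$, and every other end of an arc appears as an entry $\pm1$. In particular, $m$ is full if and only if $\delta(m)=\varepsilon_t-\varepsilon_s$.

Let $J_1$ be generated by all differences of short monomials of equal $\Lambda$-degree. It contains the toric ideal of $B$ in the variables $x_h$. Write $\equiv$ for congruence modulo $J_1$, and put
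$$\lambda(\beta)=(N\iota+\beta,\ \varepsilon_t-\varepsilon_s).$$

**Lemma 4.2.**

1. Thin monomials that are not full and have the same $\Lambda$-degree are congruent modulo $J_1$.
2. The classes modulo $J_1$ of monomials of degree $\lambda(\beta)$ correspond bijectively to the components of $\Gamma_\beta$. A monomial whose path passes through $(\sigma,N-1)$ corresponds to the component of $\sigma$.

*Proof.* For an end $v$ of an edge $e$ and for $1\le i\le N-1$, consider the paths
$$(v,i-1)\to(v,i)\to(e,i+1),\qquad(v,i-1)\to(e,i)\to(e,i+1).$$
Let $p$ and $q$ be their monomials. Then $q\equiv p$ if $i<N-1$, and $q\equiv x^{[g(e)-g(v)]}p$ if $i=N-1$. These moves slide a switch by one layer.

(1) Fix endpoints other than the pair $(s,t)$. We claim that all paths with these endpoints are congruent to multiples of one fixed path by monomials in the $x_h$. There are three cases.

- For a path from $s$ to $(\sigma,j)$, slide any switch backwards until the path follows the track of $\sigma$.
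- For a path from $(\sigma,j)$ to $t$, slide any switch forwards until the path follows the track of $\sigma$.
- Between two inner nodes, either the path is unique or all paths differ only in the position of one switch.

So a thin monomial $m$ that is not full is congruent to a monomial in the $x_h$ times a monomial determined by $\delta(m)$. The toric relations of $B$ finish the proof.

(2) If a monomial of degree $\lambda(\beta)$ passes through $(\sigma,N-1)$, then $g(\sigma)\le\beta$. Sliding backwards shows that it is congruent to
$$m_\sigma=x^{[\beta-g(\sigma)]}\cdot(\text{monomial of the track of }\sigma).$$
If $e\in\Gamma_\beta$ has end $v$, sliding through all the layers gives $m_e\equiv m_v$. So monomials assigned to the same component are congruent.

Conversely, a move from $J_1$ changes at most two arcs. If it changes the node at level $N-1$, it changes the last two arcs, and so it keeps the node $(\tau,N-2)$. The old and new cells at level $N-1$ then each equal $\tau$ or have $\tau$ as an end. They lie in the same component of $\Gamma_\beta$. ∎

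### 4.2. Projecting to dimension $d$

Let $\ell$ range over the primitive integral linear forms that are nonnegative on $C$ and define its facets. Make the following choices.

- Choose an integer $\eta$ with $\ell(N\iota+g(\sigma))\le\eta$ for all $\ell$ and $\sigma$.
- Choose $b_0\in B$, parallel to no Hilbert basis element, with $\ell(b_0)\ge\eta$ for all $\ell$. This is possible because $d\ge2$.
- Put $H=\eta+\max_\ell\ell(b_0)$.

The *seeds* are $x^{[b_0]}$ and the products $y_\alpha y_{\alpha'}$ of two arcs of the same layer, with $\alpha=\alpha'$ allowed. A monomial is *heavy* if a seed divides it. A monomial $m$ is *low* if it is thin and $\ell(\beta(m))<H$ for some $\ell$. Then:

$$\text{every monomial that is not low is congruent modulo }J_1\text{ to a heavy one.}\tag{4}$$

Indeed, a monomial that is not thin is heavy. In a thin monomial the arcs contribute at most $\eta$ to each $\ell$. If the monomial is not low, its $x$-part therefore has degree in $b_0+B$.

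**Lemma 4.3.** There are a positive integer $K$ and an integer matrix $W$ such that the grading $\deg m=K\beta(m)+W\delta(m)\in\mathbb Z^d$ has the following properties.

1. Each $\deg y_\alpha$ lies in the interior of $C$.
2. The degrees of the variables are pairwise nonparallel. None of them is parallel to the degree of a seed other than a square $y_\alpha^2$.
3. If $m$ is low and $m'$ is any monomial with $\deg m'=\deg m$, then $\operatorname{Deg}m'=\operatorname{Deg}m$.

*Proof.* Each of the finitely many pairs in (2) is linearly independent in $\Lambda$. To see this, note that Hilbert basis elements are primitive and not parallel to $b_0$, and that distinct arcs have independent $\delta$. Also, $\delta(y_\alpha y_{\alpha'})$ has at least three nonzero entries when $\alpha\ne\alpha'$ lie in one layer.

As $W$ runs over rational matrices, the kernel of $(\beta,\delta)\mapsto\beta+W\delta$ runs over all complements of $\mathbb Q^d$ in $\Lambda\otimes\mathbb Q$. Since $d\ge2$, a generic such kernel meets a given plane trivially. So (2) holds with $K=1$ for all $W$ in a nonempty Zariski open set.

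Let $\Delta$ be the finite set of differences $\delta(m)-\delta(m')$, where $m$ and $m'$ have at most $2H$ arcs each. Choose an integer matrix $W$ in that open set with $W\delta\ne0$ for all $\delta\in\Delta\setminus\{0\}$.

For each pair in (2), some $2\times2$ minor is now a nonzero polynomial in $K$. So (2) holds for all large $K$. Since $\ell(w(\alpha))\ge1$, we can also require
$$\ell(\deg y_\alpha)\ge K/2,\qquad\ell(W\delta)\le K,\qquad\|W\delta\|<K$$
for all $\ell$, all arcs $\alpha$ and all $\delta\in\Delta$. The first inequality gives (1).

For (3), choose $\ell$ with $\ell(\beta(m))\le H-1$. Then $m$ has fewer than $H$ arcs, so $\delta(m)\in\Delta$ and $\ell(\deg m)\le KH$. Hence $m'$ has at most $2H$ arcs, and $\delta=\delta(m)-\delta(m')$ lies in $\Delta$. Equality of degrees gives $W\delta\in K\mathbb Z^d$. Therefore $W\delta=0$, so $\delta=0$, and then $\beta(m)=\beta(m')$. ∎

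Fix this grading. The degrees of the variables span the cone $C$. Let $I_0\subset S_0$ be their toric ideal, and put
$$J_0=J_1+\langle m-m':m,m'\text{ heavy},\ \deg m=\deg m'\rangle\subseteq I_0,\qquad R_0=S_0/J_0 .$$
Let $b(\beta)\in\mathbb Z^d$ be the image of $\lambda(\beta)$. The map $\beta\mapsto b(\beta)$ is injective. Call a degree *critical* if it equals $b(\beta)$ for some $\beta$ such that $\Gamma_\beta$ has at least two components.

**Lemma 4.4.** Every monomial of critical degree $b(\beta)$ is full and not heavy. The classes of these monomials modulo $J_0$ correspond to the components of $\Gamma_\beta$, as in Lemma 4.2. In every other degree, all monomials are congruent modulo $J_0$.

*Proof.* Let $b(\beta)$ be critical. Since $\Gamma$ is connected, some cell $\sigma$ is missing from $\Gamma_\beta$. Then $\ell(\beta)<\ell(g(\sigma))$ for some $\ell$, and hence $\ell(N\iota+\beta)<\eta$.

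The monomials of $\Lambda$-degree $\lambda(\beta)$ are therefore full, low and not heavy. By Lemma 4.3(3), they are all the monomials of degree $b(\beta)$. Only moves from $J_1$ apply to them, so Lemma 4.2(2) describes their classes.

Now take a degree that is not critical. If it contains no low monomial, (4) shows that there is at most one class. If it contains a low monomial, then all its monomials are thin and have the same $\Lambda$-degree, and Lemma 4.2 gives a single class. ∎

Define $\theta:S_0\to k[B]$ by $x_h\mapsto\chi^h$ and $y_\alpha\mapsto0$. By Lemma 4.4, the module $I_0/J_0$ equals $\widetilde H_0(\Gamma_\beta;k)$ in degree $b(\beta)$ and vanishes in all other degrees.

Multiplication by $x_h$ is induced by the inclusion $\Gamma_\beta\subseteq\Gamma_{\beta+h}$. Multiplication by $y_\alpha$ is zero, because a full monomial times $y_\alpha$ is heavy and so has noncritical degree. Therefore
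$$I_0/J_0\cong M(\Gamma)\quad\text{as }S_0\text{-modules via }\theta.\tag{5}$$
Since each $\deg y_\alpha$ is interior, for every proper face $F$ we also have
$$\theta^{-1}(\mathfrak p_F)=I_0+\langle\text{variables whose degree lies outside }F\rangle.\tag{6}$$

### 4.3. Presenting $R_0$ by circuits

Call two monomials *parallel* if their degrees in $\mathbb Z^d$ are parallel. A *chain* is a sequence $m_0,\dots,m_r$ of monomials, each short or heavy, such that:

- $m_0$ is a positive power of a variable;
- each $m_{j+1}$ has the form $m_jz^p$, where $p\ge1$ and $z$ is a variable not parallel to $m_j$.

**Lemma 4.5.** Every short or heavy monomial $m\ne1$ is the last term of a chain.

*Proof.* Suppose first that $q\ne1$ divides $m$ and is parallel to no variable dividing $m/q$. We show that one can pass from $q$ to $m$ by steps of the required form, each using the full power of one variable in $m/q$.

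At most one variable $z^*$ is parallel to $m$. If it divides $m/q$, use it first. After that, while two or more variables remain, use one that is not parallel to the current monomial. The last variable is not parallel to the current monomial either. Otherwise it would be parallel to $m$ and so would equal $z^*$, which was used first.

It remains to choose $q$.

- If $m$ is short, let $q$ be the full power in $m$ of one of its variables. All intermediate monomials are short.
- If $y_\alpha^2$ divides $m$, let $q$ be the full power of $y_\alpha$ in $m$. All intermediate monomials are heavy.
- Otherwise let $q$ be a seed dividing $m$. It is parallel to no variable, by Lemma 4.3(2). It ends a chain, since $x^{[b_0]}$ is short and since $y_\alpha,\ y_\alpha y_{\alpha'}$ is a chain. We extend that chain to $m$ through heavy monomials. ∎

*Proof of Theorem 4.1.* Choose finitely many generators $m-m'$ of $J_0$ in which $m$ and $m'$ are both short or both heavy. By fact 4, one choice works for all fields. Choose a chain for each of these monomials.

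Let $A$ be the set of degrees of the variables of $S_0$ and of all monomials in these chains. Then $\operatorname{cone}(A)=C$. Write $S=k[X_a:a\in A]$, and regard $S_0$ as a subring by identifying each variable $z$ with $X_{\deg z}$. Let $J\subset S$ be the circuit ideal of $A$.

For each $a\in A$ choose a short or heavy monomial $m_a\in S_0$ of degree $a$. By Lemma 4.4, the degree $a$ is not critical, so the class of $m_a$ in $R_0$ does not depend on this choice. Thus $X_a\mapsto m_a$ defines a graded map $\varphi:S\to R_0$ extending the quotient map of $S_0$. We show that $\ker\varphi=J$.

*Every circuit lies in $\ker\varphi$.* By Lemma 4.4, it suffices to show that no circuit binomial $X^u-X^v$ has critical degree. Suppose that one does. A circuit has at most $d+1$ nonzero entries and has entries of both signs. So $X^u$ involves at most $d$ variables.

The monomial $\prod m_a^{u_a}$ is full and not heavy. Hence every $m_a$ occurring in it is short, and those containing an arc occur with exponent one. It therefore has at most $2d<N$ arcs. This contradicts its being full.

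*The circuits generate $\ker\varphi$.* Consider one of the chosen chains. If $m_0=z^p$, then $X_{\deg m_0}-z^p$ is zero or a circuit binomial. If $m_{j+1}=m_jz^p$, then
$$X_{\deg m_{j+1}}-X_{\deg m_j}z^p$$
is a circuit binomial, because it is a primitive relation among three pairwise nonparallel vectors. By induction, $X_{\deg m_j}-m_j\in J$ for all $j$.

It follows that $S_0\to S/J$ is surjective. It kills each chosen generator $m-m'$, since both terms are congruent to $X_{\deg m}$. So it induces a surjection $R_0\to S/J$, and $\varphi$ induces a left inverse of this surjection.

Hence $S/J\cong R_0$, compatibly with the maps to $k[\mathbb NA]$. The two assertions of the theorem follow from (5) and (6). Finally, $S/I$ is a domain and $P_F\supsetneq I$. So all $P_F$-torsion of $R_{P_F}$ lies in $(I/J)_{P_F}$, which gives (3). ∎

## 5. Proofs of the remaining results

### Proof of Theorem 2

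Take a vertex $*$ and, for each proper face $F$, a further $\nu(F)$ vertices. Label all vertices $0$. Join each vertex belonging to $F$ to $*$ by one edge labelled $h$ for each Hilbert basis element $h\notin F$. The graph is connected because these faces are proper.

For $\beta\in B$, a vertex belonging to $F$ is joined to $*$ in $\Gamma_\beta$ exactly when $\beta\notin F$. Hence
$$M(\Gamma)\cong\bigoplus_F(k[B]/\mathfrak p_F)^{\nu(F)} .$$
Formula (3) gives $\mu_k(F)=\nu(F)$. ∎

### Proof of Theorem 3

*Restrictions.* By Theorem 1, $F$ is embedded exactly when one of finitely many integer matrices has dependent columns over $k$. These matrices do not depend on $k$.

Columns that are dependent over $\mathbb Q$ are dependent over every field. Columns that are independent over $\mathbb Q$ are independent in all but finitely many characteristics. So $E(A,F)$ is either the set of all characteristics or a finite set of primes. In codimension at most two, Corollary 3.2 excludes nonempty finite sets.

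*Existence.* Theorem 2 realizes the empty set and the set of all characteristics. Now let $\operatorname{codim}F\ge3$, and let $m\ge2$ be an integer. We realize the set of prime divisors of $m$.

There are three distinct faces $G_1,G_2,G_3\gtrdot F$. They are proper, and any two of them meet in $F$. On the set $X=\{p_i,q_i:i\in\mathbb Z/m\}$ consider the partitions
$$\pi_1=\{\{p_i,q_i\}\}_i,\qquad\pi_2=\{\{q_i,p_{i+1}\}\}_i,\qquad\pi_3=\big\{\{p_1,\dots,p_m\},\{q_1,\dots,q_m\}\big\}.$$
Let $\Gamma$ have vertex set $X\cup\{*\}$, with all vertices labelled $0$. It has two kinds of edges.

- For each $j$ and each Hilbert basis element $h\in G_j\setminus F$, join every two vertices in a common block of $\pi_j$ by an edge labelled $h$.
- For each of the finitely many minimal generators $\beta$ of the nonempty semigroup ideal $B\setminus(G_1\cup G_2\cup G_3)$, join every vertex of $X$ to $*$ by an edge labelled $\beta$.

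If $\beta\in B$ lies in a face, then so does every label $\le\beta$. Measuring reduced homology from the vertex $*$, we obtain
$$M(\Gamma)_\beta=\begin{cases}k^X&\text{if }\beta\in F,\\ k^{\pi_j}&\text{if }\beta\in G_j\setminus F,\\ 0&\text{otherwise.}\end{cases}$$
The structure maps $k^X\to k^{\pi_j}$ take sums over blocks. The structure maps within $F$, and within each $G_j\setminus F$, are identities.

A nonzero element of degree $\beta\in G_j\setminus F$ is not killed by $\chi^\beta\in\mathfrak p_F$. A nonzero $f\in k^X$ of degree in $F$ has annihilator $\mathfrak p_F$ exactly when its block sums vanish for all three partitions.

The conditions from $\pi_1$ and $\pi_2$ say that $f(p_i)=\xi$ and $f(q_i)=-\xi$ for all $i$, for a single $\xi\in k$. The condition from $\pi_3$ then says that $m\xi=0$. Thus $\mathfrak p_F\in\operatorname{Ass}M(\Gamma)$ exactly when $m=0$ in $k$. Theorem 4.1 completes the proof. ∎

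### Proof of Corollary 4

A weight $\omega$ is generic exactly when every nonempty fibre $\{u\in\mathbb N^n:Au=b\}$, and each of its circuit components, has a unique $\omega$-minimal point. The minima of the fibres are then the standard monomials of $\operatorname{in}_\omega I$. The minima of the components are the standard monomials of $\operatorname{in}_\omega J$. Hence $(*_F)$ does not depend on the field.

Choose a prime $p\ne\operatorname{char}k$. By Theorem 3, there is a configuration with cone $C$ and $E(A,F)=\{p\}$. Over $\overline{\mathbb F}_p$ the face $F$ is embedded, so $(*_F)$ holds by [BJT, Theorem 4.4]. Thus $(*_F)$ holds over $k$, where $F$ is not embedded. ∎

### Two remarks

**Projective examples.** The Lawrence lifting $\widehat A$ has columns $(a_i,e_i)$ and $(0,e_i)$, which lie on an affine hyperplane. Its circuits are the vectors $(\gamma,-\gamma)$, where $\gamma$ is a circuit of $A$. Its faces containing all the $(0,e_i)$ correspond to the faces of $C$.

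For corresponding faces $\widehat F$ and $F$, projection to the first $n$ coordinates identifies $V_{\widehat F}(b,b')$ with $V_F(b)$. Theorem 1(a) gives $\mu_k(\widehat F)=\mu_k(F)$. So dependence on the characteristic, and the failure of the converse in Corollary 4, also occur for projective toric varieties.

**Codimension two.** For facets, $(*_F)$ does imply that $F$ is embedded, by [BJT, Theorem 4.5]. We do not decide whether this implication holds in codimension two. Corollary 3.2 gives an exact criterion in that case.
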